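\documentclass[11pt]{article}
\usepackage[a4paper,margin=3cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[ruled]{algorithm2e}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{definition}{Definition}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\I}{\mathbb{I}}
\newcommand{\N}{\mathcal{N}}
\newcommand{\var}{\operatorname{Var}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\KL}{\mathrm{KL}}
\newcommand{\reg}{\operatorname{Reg}}
\newcommand{\all}{\mathrm{all}}

\title{Multi-Armed Bandits With Surrogate Rewards:\\ Optimal Regret for Every Offline Sample Size}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In a bandit with surrogate rewards, each pull reveals a reward together with a possibly biased prediction of it, and $N_k$ further predictions for arm $k$ are available offline. For jointly Gaussian observations with unknown means and covariances, Ji, Pan, Zhu and Lei attained the optimal regret up to a remainder $O((\log T)^{5/6})$, provided that $N_k=\Omega((\log T)^{4/3})$. We determine the optimal regret for all $N_k\ge0$ and attain it with one anytime algorithm. The answer is an explicit one-dimensional maximum that depends on $N_k/\log T$. Our upper bound has a negative $\log\log T$ term and an $O(1)$ remainder, except near at most one critical ratio $N_k/\log T$ per arm. There a term of order $\sqrt{\log T}$ can appear. We compute its constant and show that no policy with the usual uniform UCB guarantee avoids it. After averaging over an arbitrarily small box of instances and over horizons, no such policy improves on our algorithm by more than an additive constant, whatever the offline sample sizes. All results allow several surrogates per arm.
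\end{abstract}

\section{Introduction}
A multi-armed bandit (MAB) algorithm learns about an arm by pulling it, and pulls of poor arms are costly. Predictions of the rewards are often much cheaper. A trained model can score past users or queries before the experiment starts, and it can score every unit that enters the experiment. Ji, Pan, Zhu and Lei \cite{ji} call these scores \emph{surrogate rewards}. They show that the scores reduce regret even when their means carry no information about the best arm, because they serve as control variates for the true rewards.

Their algorithm, MLA-UCB, is proved to be asymptotically optimal when the offline sample size $N_k$ is much larger than $\log T$, the order of the number of pulls of a suboptimal arm. In that regime the mean of the surrogate is effectively known. Two questions remain.
\begin{itemize}
\item (Limited offline data) Old data are the most likely to have drifted, so the usable offline sample may be small. What is the optimal regret when $N_k$ is of order $\log T$ or less?
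\item (Size of the remainder) The remainder $O((\log T)^{5/6})$ in \cite{ji} is almost as large as the leading term. What is its true size?
\end{itemize}

\subsection{Main contributions}
We first identify the number of pulls needed to rule out an arm, for every offline sample size. It is the quantity $n_k^\star(\log T,N_k)$ in \eqref{eq:nstar}. We then propose the profile likelihood UCB (PL-UCB) algorithm, which needs no knowledge of the horizon, the bias or the covariances. Its regret is at most
\[
\sum_{k:\Delta_k>0}\Delta_k\,n_k^\star\Big(\log T-\tfrac32\log\log T,\;N_k\Big)
\]
plus a remainder. The remainder is $O(\sqrt{\log T})$ uniformly in the offline sample sizes, and $O(1)$ away from at most one critical ratio $N_k/\log T$ per arm (Theorem~\ref{thm:upper}). This removes the sample size condition of \cite[Theorem 1]{ji} and improves both its leading term and its remainder.

We prove three lower bounds. The leading term is optimal among uniformly good policies, along every sequence of offline sample sizes (Theorem~\ref{thm:first}). Among policies with a uniform $\log T/\Delta_k^2$ guarantee, PL-UCB is optimal up to an additive constant in a locally averaged sense (Theorem~\ref{thm:second}). At the critical ratio, the same class of policies must pay an additional multiple of $\sqrt{\log T}$, and PL-UCB pays the smallest possible multiple (Theorem~\ref{thm:critical}).

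\subsection{Related works}
The closest work is \cite{ji}. We take from it the model, the regression estimator at the center of our confidence bound, and the rank-one perturbation in our lower bounds. The estimator is a form of prediction-powered inference \cite{ppi}. Bandits with control variates of known mean are studied in \cite{vh,vhr}, and surrogates are used for best-arm identification in \cite{ma} and for Gaussian process bandits in \cite{huang}. To our knowledge, the optimal regret for surrogate samples of size $O(\log T)$ was not known.

Adding offline and online divergences is a known principle when the offline data are themselves rewards \cite{agrawal,prevost}. In particular, Prevost, Mathieu and Maillard \cite{prevost} treat all offline sample sizes for Gaussian rewards with known variances and a known bound on the bias, with remainder $O((\log T)^{2/3})$. In our problem the bias is unrestricted and the offline data act only through an unknown correlation. The resulting optimization is not convex. It has the form of the Behrens--Fisher likelihood, which can have two modes \cite{drton}, and this is the source of the critical ratio.

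Likelihood-based indices and change-of-measure lower bounds go back to \cite{lr,lai,bk}; see also \cite{cappe}. Gaussian bandits with unknown variances are solved to first order in \cite{chk}. For bounded rewards, negative $\log\log T$ terms appear in \cite{ht,ghms}, and Garivier, M\'enard and Stoltz \cite{gms} introduce the uniform guarantee under which we prove second-order lower bounds. Our averaged lower bound uses Rissanen's parameter counting argument \cite{rissanen}. Our upper bound uses the approach of nonlinear renewal theory \cite{ls}.

\section{Preliminaries}
\subsection{MAB with surrogate rewards}
There are $K\ge2$ arms. The $s$-th pull of arm $k$ reveals a reward $R_{k,s}\in\R$ and a surrogate $\hat R_{k,s}\in\R^d$. The pair is Gaussian with unknown mean and unknown positive definite covariance matrix. Before the first round the learner sees $N_k\ge0$ draws from the marginal law of the surrogate. All draws are independent. The model of \cite{ji} is the case $d=1$.

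Let $\mu_k$ and $\sigma_k^2$ be the mean and variance of the reward. Let $\rho_k\in[0,1)$ be its multiple correlation with the surrogate, which for $d=1$ is the absolute correlation. Put $\mu^\star=\mu_{k^\star}=\max_k\mu_k$, $\Delta_k=\mu^\star-\mu_k$ and $\delta_k=\Delta_k/\sigma_k$. An \emph{instance} $\theta$ lists the laws of all arms. A \emph{policy} chooses each arm from the offline data and the past observations, possibly at random. It may depend on $(N_1,\dots,N_K)$, but it is not given the horizon. If $n_k(T)$ is the number of pulls of arm $k$ in rounds $1,\dots,T$, the regret is $\reg_T=\sum_k\Delta_kn_k(T)$. Sums over arms run over the suboptimal ones.

\subsection{Existing regret bounds}
Without surrogates, the optimal leading term is $\sum_k2\Delta_k\log T/\log(1+\delta_k^2)$. It is attained in \cite{chk} with remainder $O((\log T)^{3/4}\log\log T)$. With surrogates, \cite[Theorem 1]{ji} states that if
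\begin{equation}\label{eq:oldcond}
N_k\ge\frac1{\alpha_k}\left(\frac{2\log T}{\log(1+\delta_k^2/24)}+3\right)\quad\text{for some }\alpha_k\in(0,1)
\end{equation}
for every suboptimal arm, then MLA-UCB satisfies
\begin{equation}\label{eq:old}
\E[\reg_T]\le\sum_k\frac{2\Delta_k\log T}{\log\Big(1+\delta_k^2\big/\big(\sqrt{1-\rho_k^2}+\sqrt{\alpha_k}\big)^2\Big)}+O\big((\log T)^{5/6}\big).
\end{equation}
If $N_k=\Omega((\log T)^{4/3})$, the bound holds with $\alpha_k=0$, and that leading term is optimal \cite[Corollary 1 and Theorem 2]{ji}.

\subsection{The cost of ruling out an arm}
For a suboptimal arm, define
\[
f(u)=\tfrac12\log(1+u^2),\qquad g_k(u)=\tfrac12\log\left(1+u^2+\frac{(\delta_k-\rho_ku)^2}{1-\rho_k^2}\right),
\]
\begin{equation}\label{eq:nstar}
n_k^\star(\ell,N)=\max_{0\le u\le\rho_k\delta_k}\frac{\ell-Nf(u)}{g_k(u)}.
\end{equation}
To interpret this, consider an alternative in which arm $k$ has mean $\mu^\star$ and the mean of its surrogate has moved by $u$ standard deviations. Each offline observation gives $f(u)$ nats of evidence against this alternative, and each pull gives $g_k(u)$. So $n_k^\star(\ell,N)$ pulls give $\ell$ nats against all such alternatives.

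Call $\gamma\ge0$ \emph{critical} for arm $k$ if $u\mapsto(1-\gamma f(u))/g_k(u)$ has several maximizers on $\R$, or one maximizer at which the second derivative vanishes.

\begin{proposition}\label{prop:bench}
Fix an instance and a suboptimal arm $k$.
\begin{enumerate}
\item[(a)] If $\rho_k>0$, then $n_k^\star(\ell,N)-\ell/g_k(0)\asymp\ell^2/(\ell+N)$, uniformly in $\ell>0$ and $N\ge0$. If $\rho_k=0$, the difference is zero.
\item[(b)] There is at most one critical ratio $\gamma_k$. It is positive and has at most two maximizers. If $\rho_k^4\delta_k^4>16(1-\rho_k^2)(1+\delta_k^2)$, it exists and has exactly two.
\end{enumerate}
\end{proposition}

\section{PL-UCB: algorithm and regret analysis}
\subsection{Profile likelihood statistic}
Fix an arm, omit its index, and suppose that it has been pulled $n>q:=d+9$ times. Let $\bar x_n,\hat\Sigma_n$ be the mean and covariance matrix of its $n$ online surrogates. Let $\bar x_n^\all,\hat\Sigma_n^\all$ be those of all $n+N$ surrogates. Let $\hat r_n(x)$ be the least squares fit, with intercept, of the rewards on the online surrogates, and let $\hat s_n^2$ be its mean squared residual. All averages divide by the number of terms. Put
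\[
y_n(x)=(x-\bar x_n^\all)^\top(\hat\Sigma_n^\all)^{-1}(x-\bar x_n^\all),\qquad z_n(x)=(x-\bar x_n)^\top\hat\Sigma_n^{-1}(x-\bar x_n),
\]
\begin{equation}\label{eq:Lambda}
\Lambda_n(m)=\min_{x\in\R^d}\left\{\frac{n+N-q}2\log\big(1+y_n(x)\big)+\frac{n-q}2\log\left(1+\frac{(m-\hat r_n(x))_+^2}{\hat s_n^2\,(1+z_n(x))}\right)\right\}.
\end{equation}
With $q$ replaced by $0$, this is the log-likelihood ratio statistic for the hypothesis $\mu\ge m$, where $x$ is the hypothesized mean of the surrogate. The function $\Lambda_n$ is continuous, nondecreasing and unbounded. It vanishes exactly for $m\le\hat r_n(\bar x_n^\all)$, and for $d=1$ this threshold is the estimator of \cite{ji}.

\begin{proposition}\label{prop:stat}
Let $\epsilon>0$ and $V_n=\Lambda_n(\mu-\epsilon)^{3/2}e^{\Lambda_n(\mu-\epsilon)}$. The following hold for all $N\ge0$, with constants $C,c>0$ depending only on $d$.
\begin{enumerate}
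\item[(a)] For $T\ge2$,
\[
\sum_{n>q}\E V_n\le C\Big(1+\frac{\sigma^4}{\epsilon^4}\Big),\qquad\sum_{n>q}\E\min(V_n,T)\le C\Big(1+\frac{\sigma^2}{\epsilon^2}\Big)\log T.
\]
\item[(b)] If $r=\min(1,\epsilon/\sigma)$, $b\ge1$ and $n\ge Cb/r^2$, then $\P(\Lambda_n(\mu+\epsilon)\le b)\le Ce^{-cnr^2}$.
\end{enumerate}
\end{proposition}
Part (a) is the main technical step. The statistic is not pivotal, since its law depends on $\rho$. We evaluate \eqref{eq:Lambda} at the value of $x$ that would be chosen if the covariance matrix were known. This reduces the calculation to a single standard Gaussian variable, uniformly in $N$ and $\rho$.

\subsection{PL-UCB algorithm}
The algorithm inverts $\Lambda$ at the level $b(t)=\log t-\tfrac32\log\log t$. For $d=1$, computing an index is a one-dimensional optimization over $x$.

\begin{algorithm}[ht]
\caption{Profile Likelihood UCB (PL-UCB)}
Pull every arm $q+1$ times\;
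\For{$t=K(q+1)+1,\,K(q+1)+2,\dots$}{
For every arm $k$, compute $U_k(t)=\max\{m:\Lambda_{k,n_k(t-1)}(m)\le b(t)\}$\;
Pull an arm with the largest $U_k(t)$\;
}
\end{algorithm}

\subsection{Regret analysis}
\begin{theorem}\label{thm:upper}
For every instance and every suboptimal arm $k$, there is a constant $C$ such that, for all $T\ge3$ and all $N_1,\dots,N_K\ge0$, PL-UCB satisfies
\begin{equation}\label{eq:upper}
\E[n_k(T)]\le n_k^\star\big(b(T),N_k\big)+C\sqrt{\log T}.
\end{equation}
If arm $k$ has no critical ratio, or if $|N_k/\log T-\gamma_k|\ge\eta>0$, then
\begin{equation}\label{eq:upper1}
\E[n_k(T)]\le n_k^\star\big(b(T),N_k\big)+C,
\end{equation}
where $C$ may also depend on $\eta$. Moreover, for all $T\ge2$ and a constant $C_d$ depending only on $d$,
\begin{equation}\label{eq:uniform}
\E[n_k(T)]\le C_d\left(1+\frac{\sigma_k^2+\sigma_{k^\star}^2}{\Delta_k^2}\right)\log T.
\end{equation}
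\end{theorem}

Apply \eqref{eq:upper1} when $N_k/\log T$ is large and \eqref{eq:upper} otherwise. With Proposition~\ref{prop:bench}(a), this gives a bound in the form used by \cite{ji}.
\begin{corollary}\label{cor:large}
For all $T\ge3$ and all offline sample sizes, PL-UCB satisfies
\[
\E[\reg_T]\le\sum_k\frac{2\Delta_k\big(\log T-\frac32\log\log T\big)}{\log\Big(1+\frac{\Delta_k^2}{\sigma_k^2(1-\rho_k^2)}\Big)}+O\left(1+\sum_k\frac{(\log T)^2}{N_k+\log T}\right).
\]
\end{corollary}
We compare these bounds with the earlier ones.
\begin{enumerate}
\item Under the condition $N_k=\Omega((\log T)^{4/3})$ of \cite{ji}, the remainder falls from $O((\log T)^{5/6})$ to $O((\log T)^{2/3})$. If $N_k=\Omega((\log T)^2)$, the second term is negative.
\item Whenever \eqref{eq:oldcond} holds, our leading term is strictly smaller than the one in \eqref{eq:old}. Indeed, a maximizer in \eqref{eq:nstar} has $N_kf(u)\le\log T$, so $u\le\delta_k\sqrt{\alpha_k/24}$. Then $\delta_k-\rho_ku>\delta_k/(1+\sqrt{\alpha_k})$, and $2g_k(u)$ exceeds the denominator in \eqref{eq:old}.
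\item For $N_k=0$ the leading term is the classical one. Any positive ratio $N_k/\log T$ lowers it if $\rho_k>0$. For $\delta_k=1$ and $\rho_k^2=1/2$, the ratio $n_k^\star(\log T,N_k)/\log T$ is about $2.89$ at $N_k=0$, $2.18$ at $N_k=2\log T$, and $1.82$ in the limit. Condition \eqref{eq:oldcond} requires $N_k>48\log T$ in this example.
\end{enumerate}

We turn to lower bounds. The offline sample sizes may grow with the horizon.
\begin{definition}
A policy is \emph{uniformly good} along a sequence $(N_k^{(T)})_{k\le K}$ if, with these offline sample sizes, $\E_\theta[\reg_T]=o(T^\eta)$ for every instance $\theta$ and every $\eta>0$.
\end{definition}
\begin{theorem}\label{thm:first}
If a policy is uniformly good along $(N_k^{(T)})_{k\le K}$, then for every instance and every suboptimal arm,
\[
\liminf_{T\to\infty}\frac{\E[n_k(T)]}{n_k^\star(\log T,N_k^{(T)})}\ge1.
\]
\end{theorem}
Thus PL-UCB is asymptotically optimal along every sequence. By Proposition~\ref{prop:bench}(a), the constant of \cite[Corollary 1]{ji} is attainable if and only if $N_k/\log T\to\infty$ for every suboptimal arm with $\rho_k>0$.

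For finer lower bounds we use a local version of the uniform guarantee of \cite{gms}.
\begin{definition}
A policy is \emph{regular} if for every compact set of instances there is a constant $C$ such that $\E_\theta[n_k(T)]\le C\Delta_k^{-2}\log T$ for all $\theta$ in the set, all suboptimal $k$, all $T\ge2$ and all offline sample sizes.
\end{definition}
PL-UCB is regular by \eqref{eq:uniform}. We parametrize an arm by its mean reward, the slope and residual standard deviation of the regression of reward on surrogate, and the mean and covariance matrix of the surrogate. A \emph{box} is a set of instances that is a product of nondegenerate compact intervals in these coordinates, on which one fixed arm is always strictly best. Given a box, $\langle\cdot\rangle_T$ denotes the average over $\theta$ uniform in the box and over integers $t\in[\sqrt T,T]$ with weights proportional to $1/t$.

\begin{theorem}\label{thm:second}
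Let $\pi$ be a regular policy. The following hold for all $T\ge9$ and all offline sample sizes, with constants that depend on neither.
\begin{enumerate}
\item[(a)] For every instance and every suboptimal arm,
\[
\E^\pi[n_k(T)]\ge n_k^\star(\log T-3\log\log T,N_k)-C.
\]
\item[(b)] For every box,
\[
\big\langle\E_\theta^{\text{\rm PL-UCB}}[\reg_t]\big\rangle_T-C\;\le\;\Big\langle\sum_k\Delta_kn_k^\star\big(b(t),N_k\big)\Big\rangle_T\;\le\;\big\langle\E_\theta^\pi[\reg_t]\big\rangle_T+C.
\]
\end{enumerate}
\end{theorem}
Part (b) has no exception for critical ratios. Since $n_k^\star$ has slope at least $1/g_k(0)$ in $\ell$, it also shows that no regular policy satisfies \eqref{eq:upper1} with a coefficient larger than $3/2$ uniformly on a box.

\section{Regret at the critical offline sample size}
The term $\sqrt{\log T}$ in \eqref{eq:upper} cannot be removed. Suppose that arm $k$ has a critical ratio $\gamma_k$, with maximizers $u_1\le u_2$, which we take equal if there is only one. When they differ, two distinct alternatives are equally hard to reject. A policy must wait for the slower of two random rejection times, and the expected maximum exceeds their common mean.

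To state the cost, let $Z=(X,\varepsilon)\sim\N(0,I_2)$ and $v_i=\big(u_i,(\delta_k-\rho_ku_i)/\sqrt{1-\rho_k^2}\big)$. For vectors $v,x$ of equal length, define
\begin{equation}\label{eq:lambda}
\lambda_v(x)=\frac{|v|^2-(v^\top x)^2-2v^\top x}{2(1+|v|^2)},
\end{equation}
and define $\kappa_k\ge0$ by
\[
2\pi\kappa_k^2=\gamma_k\var\left(\frac{\lambda_{u_1}(X)}{g_k(u_1)}-\frac{\lambda_{u_2}(X)}{g_k(u_2)}\right)+n_k^\star(1,\gamma_k)\var\left(\frac{\lambda_{v_1}(Z)}{g_k(u_1)}-\frac{\lambda_{v_2}(Z)}{g_k(u_2)}\right).
\]
\begin{theorem}\label{thm:critical}
Let $T\to\infty$ with $N_k=\gamma_k\log T+o(\sqrt{\log T})$. Every regular policy satisfies
\[
\E[n_k(T)]\ge n_k^\star(\log T,N_k)+(\kappa_k-o(1))\sqrt{\log T},
\]
and PL-UCB attains this bound with equality. The constant $\kappa_k$ is positive if and only if $u_1\ne u_2$.
\end{theorem}
By Proposition~\ref{prop:bench}(b), $\kappa_k>0$ for every sufficiently accurate surrogate, for example when $\delta_k=2$ and $\rho_k=0.95$.

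\section{Conclusion}
We have determined the optimal regret of Gaussian bandits with surrogate rewards for all offline sample sizes, and one anytime algorithm attains it. Optimality up to an additive constant is proved among regular policies and after local averaging. At a single instance and horizon with a noncritical ratio, our bounds place the coefficient of $\log\log T$ between $3/2$ and $3$. At a critical ratio with a single maximizer, we show only that the remainder is $o(\sqrt{\log T})$. We have not treated the batched non-Gaussian model of \cite{ji}.

\appendix
\section{Proof}
We draw the online observations of each arm in advance, omit the index $k$ when possible, and write $L=\log T$. The statistic \eqref{eq:Lambda} is invariant under invertible affine maps of the surrogates. We therefore use coordinates in which the surrogate is $X$ and
\[
R=\mu+\beta^\top X+s\varepsilon,\qquad Z=(X,\varepsilon)\sim\N(0,I_{d+1}),\qquad\beta=\rho\sigma e,\qquad s=\sigma\sqrt{1-\rho^2},
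\]
where $e$ is a unit vector.

The constants $C,c>0$ may change from line to line and never depend on $T$ or on the offline sample sizes. In Section~\ref{app:stat} and in the proof of \eqref{eq:uniform}, they depend only on $d$. Elsewhere they are uniform over compact sets of instances on which $\Delta_k>0$, except in statements about a fixed instance. In the lower bounds they may also depend on the policy. Bounded values of $T$ are covered by enlarging $C$.

\subsection{Analysis of the exploration cost}
Put $a=\rho\delta$, and write $f(v)=\frac12\log(1+|v|^2)$ for vectors of any length. For $u\in\R^d$, let
\[
v(u)=\Big(u,\frac{\delta-\rho e^\top u}{\sqrt{1-\rho^2}}\Big),\qquad g(u)=f(v(u)).
\]
Identifying a scalar $u$ with $ue$ recovers the earlier definitions. Completing the square gives
\begin{equation}\label{eq:square}
|v(u)|^2=\delta^2+|u-(e^\top u)e|^2+\frac{(e^\top u-a)^2}{1-\rho^2}.
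\end{equation}
Fix $\ell>0$. Let $n^\star=n^\star(\ell,N)$, so that $\ell/g(0)\le n^\star\le\ell/g(a)$. Let $u^\star$ be the smallest maximizer in \eqref{eq:nstar}, and put
\[
h(u)=\frac{\ell-Nf(u)}{g(u)},\qquad\Phi(u)=Nf(u)+n^\star g(u),\qquad\text{so that}\qquad n^\star-h=\frac{\Phi-\ell}g.
\]
If $\bar u$ is the projection of $u$ on the segment $[0,a]$, then $|u|^2-|\bar u|^2$ and $|v(u)|^2-|v(\bar u)|^2$ are both at least $|u-\bar u|^2$. Hence, on bounded sets,
\begin{equation}\label{eq:proj}
n^\star-h(u)\ge c\big\{\Phi(\bar u)-\ell+(\ell+N)|u-\bar u|^2\big\},\qquad\Phi(\bar u)\ge\ell.
\end{equation}
In particular, the maximizers of $h$ on $\R^d$ lie in $[0,a]$ and are the minimizers of $\Phi$.

The function $\Phi$ is proportional to $\phi_w=wf+(1-w)g$ with $w=N/(N+n^\star)$. In terms of $\gamma=N/\ell$ we have $w=\gamma/(\gamma+n^\star(1,\gamma))$. This is an increasing homeomorphism from $[0,\infty]$ to $[0,1]$, since $n^\star(1,\cdot)$ is continuous, nonincreasing and bounded away from zero. Call $w$ \emph{simple} if $\phi_w$ has a unique minimizer on $\R$ and positive second derivative there. A ratio is critical exactly when its $w$ is not simple.

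\begin{proof}[Proof of Proposition~\ref{prop:bench}]
(a) The case $a=0$ is immediate. If $a>0$, then on $[0,a]$ we have $f(u)\asymp u^2$ and, by \eqref{eq:square}, $1/g(u)-1/g(0)\asymp u$. Thus $h(u)-\ell/g(0)$ lies between $c\ell u-CNu^2$ and $C\ell u-cNu^2$. Maximizing over $[0,a]$ proves the claim.

(b) The values $w=0$ and $w=1$ are simple, and so is every $w$ if $a=0$. Otherwise the minimizers lie in $(0,a)$. Put $B=(1-\rho^2)(1+\delta^2)$ and $r=a-u$. Then
\[
\phi_w'(u)=(1-w)f'(u)\Big\{\frac w{1-w}-\chi(u)\Big\},\qquad\chi(u)=\frac{r(1+u^2)}{u(B+r^2)},
\]
with $\chi(0+)=\infty$ and $\chi(a)=0$. The sign of $-\chi'$ is that of
\[
P(u)=a(1+u^2)(B+r^2)-2au^2r^2-2ur(uB+r).
\]
This quartic has leading coefficient $-a$ and is positive at $0$ and at $a$. It therefore has a root on each side of $[0,a]$, and either zero or two roots inside, counted with multiplicity.

If there are no roots inside, every $w$ is simple. If there is a double root, $\chi$ is strictly decreasing, so the minimizer is unique and is degenerate for exactly one $w$.

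If there are two distinct roots, $\chi$ increases between them. A stationary point at either root is an inflection point. Hence all local minimizers are nondegenerate, with at most one on each decreasing branch of $\chi$. Two local minimizers $u_1<u_2$ coexist on an interval of values of $w$. There, the derivative of $\{\phi_w(u_1)-\phi_w(u_2)\}/(1-w)$ with respect to $w/(1-w)$ is $f(u_1)-f(u_2)<0$. This difference changes sign, because a different minimizer merges with the local maximizer at each end of the interval. So there is exactly one tie. Finally, $P(a/2)=aB-a^5/16$ is negative under the stated condition, which forces this last case.
\end{proof}

The next lemma bounds the gain from moving $u$ when the objective is perturbed. Define
\begin{gather*}
\mathcal E_\ell(\xi)=\max_{u\in[0,a]}\big\{\xi\sqrt{\ell+N}\,|u-u^\star|-(\Phi(u)-\ell)\big\},\\
\mathcal D(\ell,H)=n^\star(\ell+H,N)+n^\star(\ell-H,N)-2n^\star(\ell,N),
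\end{gather*}
where \eqref{eq:nstar} is used for all real $\ell$. The function $n^\star(\cdot,N)$ is convex with slopes in $[0,1/g(a)]$. So $\mathcal D(\ell,H)=\int(H-|x-\ell|)_+\,\mathsf m(dx)$ for a measure $\mathsf m$ of mass at most $1/g(a)$. Thus $\mathcal D$ is nondecreasing in $H\ge0$, it is $C$-Lipschitz in $\ell$, and
\begin{equation}\label{eq:D}
0\le\mathcal D(\ell,H)\le CH,\qquad\int_\R\mathcal D(\ell,H)\,d\ell\le CH^2.
\end{equation}

\begin{lemma}\label{lem:geom}
For $\ell>0$ and $\xi\ge0$, we have $\mathcal E_\ell(\xi)\le C\xi^2+C\mathcal D(\ell,C\xi\sqrt\ell)$. For a fixed instance, if $N/\ell$ is bounded away from the critical ratio or there is none, then $\mathcal E_\ell(\xi)\le C\xi^2$.
\end{lemma}
\begin{proof}
The pairs $(\theta,w)$ with $w$ simple form an open set. On any compact subset, Taylor's theorem near $u^\star$ and compactness away from it give $\Phi(u)-\ell\ge c(\ell+N)(u-u^\star)^2$ on $[0,a]$. There $\mathcal E_\ell(\xi)\le C\xi^2$, which proves the second claim.

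A pair is simple if $w=1$. It is also simple if $a$ is a minimizer, since then $w=0$ or $a=0$. By compactness there is $c_0>0$ such that the pairs with $w\ge1-c_0$, or with a minimizer in $[a-c_0,a]$, form a compact set of simple pairs.

For the remaining pairs, $N\le C\ell$ and $a-u^\star\ge c_0$. By \eqref{eq:square}, $|u-u^\star|\le C|1/g(u)-1/g(u^\star)|$ on $[0,a]$. Also $\Phi-\ell\ge g(a)(n^\star-h)$ there. Hence, with $H=C\xi\sqrt\ell$,
\[
\mathcal E_\ell(\xi)\le g(a)\max_{u\in[0,a],\,\pm}\Big\{h(u)\pm\frac H{g(u)}+h(u^\star)\mp\frac H{g(u^\star)}-2n^\star\Big\}\le g(a)\mathcal D(\ell,H).\qedhere
\]
\end{proof}

\subsection{Analysis of the profile likelihood statistic}\label{app:stat}
We use two identities. First, if $Q\sim\chi^2_\nu$, $A\ge0$ and $0\le p\le(\nu-5)/2$, then
\begin{equation}\label{eq:chi}
\E(1+A/Q)^p\le e^{A/2},\qquad\E\big[(\nu/Q)^{3/2}(1+A/Q)^p\big]\le Ce^{A/2}.
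\end{equation}
Indeed, multiplying the $\chi^2_\nu$ density at $x$ by $(1+A/x)^{\nu/2-1}$ gives $e^{A/2}$ times the density at $x+A$. For the second bound, the factor $x^{-3/2}$ turns the density into a multiple of the $\chi^2_{\nu-3}$ density, and $\E(\nu/Q)^{3/2}\le C$.

Second, let $\xi\sim\N(0,1)$, $z\ge0$ and $W=(w_0+\sqrt z\,\xi)/\sqrt{1+z}$. Completing the square shows that, for $F\ge0$,
\begin{equation}\label{eq:tilt}
\E\big[F(W)e^{W^2/2}\big]=\sqrt{1+z}\;e^{w_0^2/2}\;\E F\big(w_0\sqrt{1+z}+\sqrt z\,\xi\big).
\end{equation}

\begin{proof}[Proof of Proposition~\ref{prop:stat}(a)]
Let $m=\mu-\epsilon$, $M=n+N$, $p_1=(M-q)/2$ and $p_2=(n-q)/2$.

\medskip\noindent\textbf{Step 1: choice of $x$.} Let $\bar\varepsilon$ be the average of $\varepsilon_1,\dots,\varepsilon_n$, and put
\[
\omega^2=\frac{s^2}n+\frac{|\beta|^2}M,\quad\alpha=\frac s{\omega\sqrt n},\quad G=\frac{m-\mu-s\bar\varepsilon-\beta^\top\bar x_n^\all}\omega,\quad x^\circ=\bar x_n^\all+\frac{G_+\beta}{M\omega}.
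\]
Then $G\sim\N(-\epsilon/\omega,1)$ and $\omega\le\sigma/\sqrt n$. Write $y=y_n(x^\circ)$ and $z=z_n(x^\circ)$. We have
\[
y=\frac{(1-\alpha^2)G_+^2}{Q_1},\qquad Q_1=\frac M{e^\top(\hat\Sigma_n^\all)^{-1}e}\sim\chi^2_{M-d}.
\]
If $\hat\beta$ is the fitted slope, then $\hat r_n(x)=\mu+\beta^\top x+s\bar\varepsilon+(\hat\beta-\beta)^\top(x-\bar x_n)$. Given the surrogates, $\bar\varepsilon$, $\hat\beta$ and $\hat s_n$ are independent. So, given the surrogates and $G$,
\[
\frac{\sqrt n}s\big(m-\hat r_n(x^\circ)\big)\le\alpha G_++\sqrt z\,\xi,\qquad Q_2=\frac{n\hat s_n^2}{s^2}\sim\chi^2_{n-d-1},
\]
with $\xi$ standard normal and independent of $Q_2$. Put $W=(\alpha G_++\sqrt z\,\xi)/\sqrt{1+z}$. Evaluating \eqref{eq:Lambda} at $x^\circ$ gives
\[
V_n\le(1+y)^{p_1}(1+W^2/Q_2)^{p_2}\,(p_1y+p_2W^2/Q_2)^{3/2}.
\]
We integrate over $Q_2$ by \eqref{eq:chi} and over $\xi$ by \eqref{eq:tilt}, and obtain
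\begin{equation}\label{eq:cond}
\E[V_n\mid\text{surrogates},G]\le C(1+y)^{p_1}\sqrt{1+z}\,e^{\alpha^2G_+^2/2}\big\{(p_1y)^{3/2}+G_+^3(1+z)^{3/2}+z^{3/2}\big\}.
\end{equation}

\noindent\textbf{Step 2: integration over the surrogates.} Each diagonal entry of $\hat\Sigma_n^{-1}$ has the law of $n/\chi^2_{n-d}$, and $n-d\ge10$. Hence $\E(\tr\hat\Sigma_n^{-1})^4\le C$.

If $G<0$, then $y=0$ and $z\le\tr(\hat\Sigma_n^{-1})|\bar x_n^\all-\bar x_n|^2$. The square of this bound has mean at most $Cn^{-2}$ by Cauchy--Schwarz. So \eqref{eq:cond} gives
\begin{equation}\label{eq:neg}
\E[V_n;G<0]\le Cn^{-3/2}.
\end{equation}

For $G\ge0$, let $\Omega=\sup_x(1+z_n(x))/(1+y_n(x))$. We have
\[
\Omega\le1+2\tr(\hat\Sigma_n^{-1})\big(\tr\hat\Sigma_n^\all+|\bar x_n^\all-\bar x_n|^2\big),
\]
so $\E\Omega^2\le C$. Since $\Omega$ is affine invariant, it is ancillary for the Gaussian model of the $M$ surrogates. By Basu's theorem it is independent of the complete sufficient statistic $(\bar x_n^\all,\hat\Sigma_n^\all)$. Therefore $\Omega$, $Q_1$ and $G$ are independent. The right side of \eqref{eq:cond} is at most
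\[
C\Omega^2(1+y)^{p_1+2}\big\{1+G^3+(p_1y)^{3/2}\big\}e^{\alpha^2G^2/2}.
\]
As $p_1+2=(M-d-5)/2$, we can apply \eqref{eq:chi} to $Q_1$. This gives
\begin{equation}\label{eq:key}
\E[V_n\mid G]\le C(1+G^3)e^{G^2/2}\qquad\text{on }\{G\ge0\}.
\end{equation}

\noindent\textbf{Step 3: summation over $n$.} Let $r=\epsilon/\sigma$. At $x\ge0$, the density of $G$ is at most $e^{-x^2/2}\,e^{-xr\sqrt n-r^2n/2}$. By \eqref{eq:key},
\[
\E[V_n;G\ge0]\le Ce^{-r^2n/2}\big\{(r\sqrt n)^{-1}+(r\sqrt n)^{-4}\big\}.
\]
Together with \eqref{eq:neg}, this proves the first bound.

For the second, use $\sum_{n\ge1}e^{-xr\sqrt n-r^2n/2}\le Cr^{-2}(1+x^2)^{-1}$. It gives
\[
\sum_n\E\big[V_n;0\le G\le\sqrt{2L}\big]\le\frac C{r^2}\int_0^{\sqrt{2L}}(1+x)\,dx\le\frac{CL}{r^2}.
\]
Also $T\sum_n\P(G>\sqrt{2L})\le\sum_ne^{-r^2n/2}\le2/r^2$. Adding \eqref{eq:neg} finishes the proof.
\end{proof}

Let $\bar Z_n$ and $\hat\Sigma_n^Z$ be the mean and covariance matrix of $Z_1,\dots,Z_n$. Given $m$ and $x$, put $v=(x,(m-\mu-\beta^\top x)/s)$ and $H_n=(v-\bar Z_n)^\top(\hat\Sigma_n^Z)^{-1}(v-\bar Z_n)$. Block inversion gives
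\begin{equation}\label{eq:hot}
1+\frac{(m-\hat r_n(x))^2}{\hat s_n^2(1+z_n(x))}=\frac{1+H_n}{1+z_n(x)}.
\end{equation}

\begin{proof}[Proof of Proposition~\ref{prop:stat}(b)]
By Gaussian and sub-exponential concentration, the following hold with probability at least $1-Ce^{-cnr^2}$: $|\bar Z_n|\le r/8$, $|\bar x_n^\all|\le r/8$, and the eigenvalues of $\hat\Sigma_n^Z$ and $\hat\Sigma_n^\all$ lie in $[1/2,2]$.

Take any $m\ge\mu+\epsilon$ and any $x$. Since $m-\mu=(\beta,s)^\top v$, we have $|v|\ge r$. If $|x|\ge r/4$, then $y_n(x)\ge r^2/128$. Otherwise $z_n(x)\le36r^2/128$ and $H_n\ge49r^2/128$, so \eqref{eq:hot} is at least $1+r^2/128$. Minimizing $(m-\hat r_n(x))^2$ over $m\ge\mu+\epsilon$ produces the positive part in \eqref{eq:Lambda}. Hence $\Lambda_n(\mu+\epsilon)\ge\frac{n-q}2\log(1+r^2/128)>b$.
\end{proof}

\subsection{Proof of regret upper bound}
After initialization, $b(t)$ is increasing and $\frac13\log t\le b(t)\le\log t$. Let $D(\epsilon)=6\sup_nV_n$, where $V_n$ is computed for arm $k^\star$ at $\mu^\star-\epsilon$. If $U_{k^\star}(t)<\mu^\star-\epsilon$, the corresponding statistic exceeds $b(t)$, and $t=e^{b(t)}(\log t)^{3/2}<D(\epsilon)$. Thus
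\begin{equation}\label{eq:pull}
\text{if arm $k$ is pulled at a round $t\ge D(\epsilon)$, then }\Lambda_{k,n_k(t-1)}(\mu^\star-\epsilon)\le b(t).
\end{equation}

\begin{proof}[Proof of \eqref{eq:uniform}]
Let $m_1=\mu_k+\Delta_k/2$. By \eqref{eq:pull},
\[
n_k(T)\le q+1+\min\{D(\Delta_k/2),T\}+\#\{n>q:\Lambda_{k,n}(m_1)\le L\}.
\]
Take expectations and apply both parts of Proposition~\ref{prop:stat}.
\end{proof}

For the sharper bounds, let $\ell=b(T)$, $n_-=\lfloor c_1L\rfloor$ and $n_+=\lceil C_1L\rceil$. Here $c_1$ is small and $C_1$ is large, so that in particular $2n_-\le n^\star\le n_+/2$. Let $\psi(x)=(x,xx^\top-I)$. For arm $k$, define
\begin{gather*}
\Xi=\frac1{\sqrt L}\max_{n\le n_+}\Big|\sum_{i\le n}\psi(Z_i)\Big|+\frac1{\sqrt{N\vee1}}\Big|\sum_{j\le N}\psi(X_j^{\rm off})\Big|,\\
S_n(u)=\sum_{j\le N}\lambda_u(X_j^{\rm off})+\sum_{i\le n}\lambda_{v(u)}(Z_i).
\end{gather*}
Doob's inequality gives $\E\Xi^4\le C$. The function $\lambda_v$ in \eqref{eq:lambda} is linear in $\psi$, with coefficients that are smooth in $v$. So, for $n\le n_+$ and bounded $u$, both $|S_n(u)/g(u)|$ and its Lipschitz constant in $u$ are at most $C\Xi\sqrt{L+N}$. Let $\mathcal G=\{\Xi\le c_2\sqrt L\}$ for a small constant $c_2$. Then $\P(\mathcal G^c)\le C/L^2$.

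\begin{lemma}\label{lem:expand}
On $\mathcal G$, if $n_-\le n\le n_+$ and $\Lambda_n(\mu^\star-1/L)\le\ell$, then there is $u\in\R^d$ with $|u|\le C$ such that
\begin{equation}\label{eq:expand}
n+\frac{S_n(u)}{g(u)}\le h(u)+C(1+\Xi^2).
\end{equation}
\end{lemma}
\begin{proof}
Consider a sample with mean $\bar x$ and covariance matrix $\hat\Sigma$, on which the average $\bar\psi$ of $\psi$ is small. Taylor's theorem gives, for bounded $v$,
\begin{equation}\label{eq:taylor}
\tfrac12\log\big(1+(v-\bar x)^\top\hat\Sigma^{-1}(v-\bar x)\big)=f(v)+\overline{\lambda_v}+O(|\bar\psi|^2),
\end{equation}
where $\overline{\lambda_v}$ is the sample average of $\lambda_v$. We have $|\bar\psi|\le C\Xi/\sqrt n$ for the online sample and $|\bar\psi|\le C\Xi/\sqrt{n+N}$ for the pooled surrogates. Both are small on $\mathcal G$.

Let $m=\mu^\star-1/L$, and let $u$ attain the minimum in \eqref{eq:Lambda}. The first term of \eqref{eq:Lambda} is at most $\ell$ and its coefficient is at least $cL$, so $|u|\le C$. On $\mathcal G$ we have $\hat r_n(\bar x_n^\all)<m$. This implies $\hat r_n(u)\le m$, since otherwise a small move toward $\bar x_n^\all$ would lower the objective. So \eqref{eq:hot} applies, with $v=v(u)+O(1/L)$, and
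\[
\Lambda_n(m)=\tfrac{n+N}2\log(1+y_n(u))-\tfrac n2\log(1+z_n(u))+\tfrac n2\log(1+H_n)+O(1).
\]
Apply \eqref{eq:taylor} to the three terms. The online surrogates cancel between the first two, leaving $\Lambda_n(m)=Nf(u)+ng(u)+S_n(u)+O(1+\Xi^2)$. Dividing by $g(u)\ge g(a)>0$ gives \eqref{eq:expand}.
\end{proof}

\begin{proof}[Proof of \eqref{eq:upper} and \eqref{eq:upper1}]
On $\mathcal G$, let $\tilde n$ be the largest $n\in(n_-,n_+]$ with $\Lambda_n(\mu^\star-1/L)\le\ell$. Set $\tilde n=n_-$ if there is no such $n$ or if $\mathcal G$ fails.

\medskip\noindent\textbf{Step 1: reduction to $\tilde n$.} Let $\tau(b)$ be the largest $n>q$ with $\Lambda_{k,n}(m_1)\le b$, or $0$ if there is none. By Proposition~\ref{prop:stat}(b), $\P(\tau(b)\ge j)\le Ce^{-cj}$ for $j\ge Cb$.

Consider the last pull of arm $k$, at a round $t\le T$. If it belongs to the initialization or if $t<D(\Delta_k/2)$, then $n_k(T)\le q+1+D(\Delta_k/2)$. Otherwise $n_k(T)-1\le\tau(\log t)$ by \eqref{eq:pull}. If in addition $t>L^5\ge D(1/L)$, then $\Lambda_{k,n_k(T)-1}(\mu^\star-1/L)\le\ell$. Combining the cases,
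\begin{align*}
n_k(T)\le{}&\tilde n+q+1+D(\Delta_k/2)+(\tau(5\log L)-n_-)_++n_+\I_{\mathcal G^c}\\
&+\tau(L)\I\{\tau(L)>n_+\}+\tau(L)\I\{D(1/L)>L^5\}.
\end{align*}
Proposition~\ref{prop:stat}(a) gives $\E D(\Delta_k/2)\le C$ and, with Markov's inequality, $\P(D(1/L)>L^5)\le C/L^2$. Since $\E\tau(L)^2\le CL^2$, the last term has bounded mean by Cauchy--Schwarz. The remaining terms after $\tilde n$ have bounded mean by the tail bounds for $\tau$ and $\Xi$. Hence
\begin{equation}\label{eq:reduce}
\E[n_k(T)]\le\E\tilde n+C.
\end{equation}

\noindent\textbf{Step 2: comparison with a random walk.} Let $\Gamma_n=n+S_n(u^\star)/g(u^\star)$. Its increments are i.i.d., with mean $1$ and bounded variance, and $\E\Gamma_n=n$. Since $Nf(u^\star)\le\ell$, we have $N(u^\star)^2\le CL$, and so $\var\Gamma_{n_-}\le CL$.

Suppose that $\tilde n>n_-$, and take $u$ from Lemma~\ref{lem:expand}. The Lipschitz bound gives
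\[
\Gamma_{\tilde n}\le h(u)+C\Xi\sqrt{L+N}\,\big(|u-\bar u|+|\bar u-u^\star|\big)+C(1+\Xi^2).
\]
Using \eqref{eq:proj} and maximizing over $|u-\bar u|$ and $\bar u$, we get
\[
\Gamma_{\tilde n}\le n^\star+\mathcal R,\qquad\mathcal R=C(1+\Xi^2)+C\mathcal E_\ell(C\Xi).
\]

We use two facts about a random walk with i.i.d.\ increments $\zeta_i$ of finite variance. If $\E\zeta_1>0$, the mean overshoot over any nonnegative level is at most $\E\zeta_1^2/\E\zeta_1$ \cite{lorden}. If $\E\zeta_1<0$, the mean of the supremum of the walk is at most $\var(\zeta_1)/(2|\E\zeta_1|)$ \cite{kingman}.

Let $\tau^\star=\min\{n\ge n_-:\Gamma_n>n^\star\}$. Wald's identity and the first fact give
\[
\E\tau^\star\le n_-+\E(n^\star-\Gamma_{n_-})_++C\le n^\star+\frac{\var\Gamma_{n_-}}{4(n^\star-n_-)}+C\le n^\star+C.
\]
By the second fact, $J=\sup_{j\ge0}\{j/2-(\Gamma_{\tau^\star+j}-\Gamma_{\tau^\star})\}$ has bounded mean. If $\tilde n>\tau^\star$, then $n^\star+\mathcal R\ge\Gamma_{\tilde n}\ge n^\star+(\tilde n-\tau^\star)/2-J$. So $\tilde n\le\tau^\star+2(\mathcal R+J)$ in all cases. With \eqref{eq:reduce},
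\begin{equation}\label{eq:master}
\E[n_k(T)]\le n^\star(b(T),N)+C+C\,\E\big[\mathcal E_{b(T)}(C\Xi)\big].
\end{equation}
Lemma~\ref{lem:geom} and \eqref{eq:D} now give \eqref{eq:upper}. For large $T$, the hypothesis of \eqref{eq:upper1} keeps $N/b(T)$ away from $\gamma_k$, so the second claim of the lemma gives \eqref{eq:upper1}.
\end{proof}

\begin{proof}[Proof of the first inequality in Theorem~\ref{thm:second}(b)]
Apply \eqref{eq:master} at each horizon $t\in[\sqrt T,T]$, and split the expectation according to the integer part of $\Xi$. By Lemma~\ref{lem:geom} and $\E\Xi^4\le C$,
\[
\E[n_k(t)]-n^\star(b(t),N)\le C+C\sum_{j\ge1}j^{-4}\,\mathcal D\big(b(t),Cj\sqrt L\big).
\]
Since $b(t+1)-b(t)\asymp1/t$ and $\mathcal D$ is Lipschitz in $\ell$, \eqref{eq:D} gives $\sum_tt^{-1}\mathcal D(b(t),H)\le C(1+H^2)$. The weights $1/t$ sum to at least $cL$. So the average over $t$ of the right side is at most $C+C\sum_jj^{-2}$. This bound is uniform over the box. Multiply by $\Delta_k$ and sum over the arms.
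\end{proof}

\subsection{Proof of regret lower bounds}
For $u\in[0,a]$ and $\epsilon>0$, let $\theta^{u,\epsilon}$ be the instance obtained by changing the law of $Z$ for arm $k$ to
\[
\N(v,I+vv^\top),\qquad v=v(u)+(0,\epsilon/s).
\]
Its mean reward is $\mu^\star+\epsilon$, and its surrogate has law $\N(ue,I+u^2ee^\top)$. By the Sherman--Morrison formula, the log-likelihood ratio of $\theta$ to $\theta^{u,\epsilon}$ is $f(v)+\lambda_v(Z)$ for an online observation and $f(u)+\lambda_u(X)$ for an offline one. The chain rule shows that the divergence between the laws of the history up to round $t$ is
\begin{equation}\label{eq:chain}
\E_\theta[n_k(t)]\,f(v)+Nf(u),\qquad\text{where }f(v)=g(u)+O(\epsilon).
\end{equation}
Let $A_t=\{n_k(t)\le t/2\}$. For any laws $\P,\Q$ and any $\vartheta\ge0$, the Donsker--Varadhan inequality gives
\begin{equation}\label{eq:dv}
\KL(\P\|\Q)\ge\vartheta\,\P(A_t)-e^\vartheta\,\Q(A_t).
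\end{equation}

\begin{proof}[Proof of Theorem~\ref{thm:first}]
It suffices to consider subsequences along which $N_k^{(T)}/L\to\gamma\in[0,\infty]$. Let $u$ be a maximizer for $n^\star(1,\gamma)$, with $u=0$ if $\gamma=\infty$. Then $n^\star(L,N_k^{(T)})=\{L-N_k^{(T)}f(u)\}/g(u)+o(L)$, by continuity or by Proposition~\ref{prop:bench}(a).

Fix $\epsilon>0$ and $\eta\in(0,1)$. By Markov's inequality, $A_T$ has probability $1-o(1)$ under $\theta$ and $o(T^{\eta-1})$ under $\theta^{u,\epsilon}$. Taking $\vartheta=(1-\eta)L$ in \eqref{eq:dv} shows that \eqref{eq:chain} is at least $(1-\eta-o(1))L$. Let $T\to\infty$, and then $\epsilon,\eta\to0$.
\end{proof}

For a regular policy, Markov's inequality gives $\P_\theta(A_t^c)\le CL/t$ for $t\le T$. Now let $\theta'$ range over a compact set, with arm $k$ better than all others by at least $1/L$. Then
\begin{equation}\label{eq:cube}
\sum_{t\le T}\P_{\theta'}(A_t)\le2\,\E_{\theta'}[T-n_k(T)]\le CL^3,\qquad\P_{\theta'}(A_T)\le\frac{CL^3}T.
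\end{equation}
The first inequality holds because, if $t$ is the last round at which $A_t$ occurs, then $T-n_k(T)\ge t/2$.

\begin{proof}[Proof of Theorem~\ref{thm:second}(a)]
Let $\vartheta=L-3\log L$, let $u$ be a maximizer for $n^\star(\vartheta,N)$, and take $\epsilon=1/L$. Since $\E_\theta[n_k(T)]\le CL$, \eqref{eq:chain}--\eqref{eq:cube} give $\E_\theta[n_k(T)]g(u)+Nf(u)\ge\vartheta-C$.
\end{proof}

\begin{proof}[Proof of the second inequality in Theorem~\ref{thm:second}(b)]
Fix a suboptimal arm $k$ and the parameters of all other arms. The bounds below are uniform in those parameters, so we can average over them at the end.

Arm $k$ has $d_1=d+d(d+1)/2$ surrogate parameters and $d+2$ further parameters $(\mu,\beta,s)$. In this proof all of them are taken in the original coordinates of the box. Fix $t\in[\sqrt T,T]$, and let $\P_\theta$ be the law of the history up to round $t$. Let $u^\star=u^\star(\theta)$ correspond to $\ell=b(t)$. Let $\Pi$ be the prior on the parameters of arm $k$ in the box, with density proportional to $\Delta_k/g(u^\star)$. This density is bounded above and below. Put $\P_\Pi=\int\P_\theta\,d\Pi$.

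\medskip\noindent\textbf{Step 1: the history determines $\theta$ accurately.} Let $\theta'$ add $\Delta_k+1$ to all rewards of arm $k$. The event $\{n_k(t)<n_-\}$ depends on the online data of arm $k$ only through the first $n_-$ pairs. Their likelihood ratio has second moment at most $e^{Cn_-}$ under $\theta'$. By Cauchy--Schwarz and regularity at $\theta'$,
\[
\P_\theta(n_k(t)<n_-)\le\big(e^{Cn_-}\,CL/\sqrt T\big)^{1/2}\le C/L,
\]
provided that $c_1$ is small.

Estimate the parameters from the sample moments of the first $n_-$ pairs, and use a fixed point of the box if there are fewer pairs. If $N\ge L$, estimate the surrogate parameters from the offline sample instead. The parameters are Lipschitz functions of the moments on the box, and we use Lipschitz extensions of these functions. The mean squared errors are at most $C/(L+N)$ for the surrogate parameters and $C/L$ for the others. The prior has entropy at least $-C$, and a variable with second moment $x$ has entropy at most $\frac12\log(2\pi ex)$. Hence the mutual information $I$ between $\theta$ and the history satisfies
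\begin{equation}\label{eq:mi}
I\ge\frac{d_1}2\log(L+N)+\frac{d+2}2\log L-C.
\end{equation}

\noindent\textbf{Step 2: the alternatives have one parameter fewer.} Let $\Pi'$ fix the mean reward of arm $k$ at $\mu^\star+1/L$ and draw its other parameters uniformly from a fixed compact set. Choose this set to contain a fixed-radius neighborhood of those parameters of every $\theta^{u,1/L}$, for $\theta$ in the box, $u\in[0,a]$ and large $T$. Put $\Q=\int\P_{\theta'}\,d\Pi'$. The prior $\Pi'$ does not depend on $t$.

Given $\theta$, let $\Pi_\theta$ be uniform on the rectangle centered at $\theta^{u^\star,1/L}$ with half-width $(L+N)^{-1/2}$ in the surrogate parameters and $L^{-1/2}$ in $(\beta,s)$. Jensen's inequality gives
\[
\KL(\P_\theta\|\Q)\le\int\KL(\P_\theta\|\P_{\theta'})\,d\Pi_\theta+\KL(\Pi_\theta\|\Pi').
\]
The divergences of single observations are smooth in $\theta'$, and the offline one depends only on the surrogate parameters. Linear terms vanish by symmetry of $\Pi_\theta$. So their averages are $g(u^\star)+O(1/L)$ online and $f(u^\star)+O(1/(L+N))$ offline. Since $\E_\theta[n_k(t)]\le CL$,
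\begin{equation}\label{eq:mix}
\KL(\P_\theta\|\Q)\le\E_\theta[n_k(t)]g(u^\star)+Nf(u^\star)+\frac{d_1}2\log(L+N)+\frac{d+1}2\log L+C.
\end{equation}

\noindent\textbf{Step 3: averaging.} We have $\int\KL(\P_\theta\|\Q)\,d\Pi=I+\KL(\P_\Pi\|\Q)$. Apply \eqref{eq:dv} to the last term with $\vartheta=\log t-2\log L$, and use \eqref{eq:mi} and \eqref{eq:mix}:
\[
\int\big\{\E_\theta[n_k(t)]g(u^\star)+Nf(u^\star)\big\}\,d\Pi\ge\log t-\tfrac32\log L-C-\frac t{L^2}\Q(A_t).
\]
Now $n^\star g(u^\star)+Nf(u^\star)=b(t)\le\log t-\frac32\log L+C$. By the choice of $\Pi$, the uniform average of $\Delta_k\{\E_\theta[n_k(t)]-n^\star(b(t),N)\}$ over the parameters of arm $k$ is therefore at least $-C-CtL^{-2}\Q(A_t)$.

The weight of $t$ in $\langle\cdot\rangle_T$ is at most $C/(tL)$. So the last term contributes at most $CL^{-3}\sum_t\Q(A_t)$, which is bounded by \eqref{eq:cube}. Summing over the arms finishes the proof.
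\end{proof}

\subsection{Proof of the regret at the critical ratio}
\begin{proof}[Proof of Theorem~\ref{thm:critical}]
Keep $\ell=b(T)$, and note that $n^\star=n^\star(L,N)+O(\log L)$. Uniformly on bounded sets,
\[
h(u)=L\,\frac{1-\gamma_kf(u)}{g(u)}+o(\sqrt L).
\]
Hence $h(u_i)=n^\star+o(\sqrt L)$ for $i=1,2$, and $n^\star=Ln^\star(1,\gamma_k)+o(\sqrt L)$. Put
\[
Y_T=\frac1{\sqrt L}\max_{i=1,2}\frac{-S_{\lfloor n^\star\rfloor}(u_i)}{g(u_i)}.
\]
Then $|Y_T|\le C\Xi$. By the central limit theorem, $Y_T$ converges in law to the maximum of two centered jointly Gaussian variables whose difference has variance $2\pi\kappa_k^2$. This maximum has mean $\kappa_k$, so $\E Y_T\to\kappa_k$. By Kolmogorov's inequality,
\begin{equation}\label{eq:osc}
\max_{|n-n^\star|\le L^{2/3}}\big|S_n(u_i)-S_{\lfloor n^\star\rfloor}(u_i)\big|=o_P(\sqrt L).
\end{equation}

\noindent\textbf{Upper bound.} By \eqref{eq:expand}, $(\tilde n-n^\star)_+\le C(1+\Xi)\sqrt L$. If $\tilde n<n^\star-L^{2/3}$, then $(\tilde n-n^\star)/\sqrt L\le Y_T$, except on an event of vanishing probability. Otherwise \eqref{eq:expand} forces $h(u)\ge n^\star-o_P(L)$, so $u$ lies within $o_P(1)$ of $\{u_1,u_2\}$. In this case \eqref{eq:expand}, the bound $h\le n^\star$, the Lipschitz bound for $S_n/g$ and \eqref{eq:osc} give $(\tilde n-n^\star)/\sqrt L\le Y_T+o_P(1)$.

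The positive part of $(\tilde n-n^\star)/\sqrt L-Y_T$ thus tends to zero in probability. It is at most $C(1+\Xi)$, so its mean also tends to zero. By \eqref{eq:reduce}, PL-UCB satisfies $\E[n_k(T)]\le n^\star+(\kappa_k+o(1))\sqrt L$.

\medskip\noindent\textbf{Lower bound.} Take a regular policy and write $n=n_k(T)$. Let $\mathcal L_i$ be the log-likelihood ratio of the history under $\theta$ to that under $\theta^{u_i,1/L}$. A change of measure and \eqref{eq:cube} give
\[
\P_\theta(A_T,\ \mathcal L_i\le L-4\log L)\le TL^{-4}\cdot CL^3/T=C/L.
\]
If $n\le n_+$, then $A_T$ holds and $\mathcal L_i=Nf(u_i)+ng(u_i)+S_n(u_i)+O(1+\Xi)$. So, outside an event $\mathcal B$ of probability $O(1/L)$, either $n>n_+$ or
\[
n+\frac{S_n(u_i)}{g(u_i)}\ge n^\star-o(\sqrt L)-C\Xi\qquad\text{for both }i=1,2.
\]
In particular, $(n^\star-n)_+\le C(1+\Xi)\sqrt L+n^\star\I_{\mathcal B}$, and the last term has bounded mean.

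If $n>n^\star+L^{2/3}$, then $(n-n^\star)/\sqrt L\ge Y_T$, except on an event of vanishing probability. Otherwise the last display and \eqref{eq:osc} give $(n-n^\star)/\sqrt L\ge Y_T-o_P(1)$. The positive part of $Y_T-(n-n^\star)/\sqrt L$ is at most $C(1+\Xi)+C\sqrt L\,\I_{\mathcal B}$, so its mean tends to zero. Hence $\E[n_k(T)]\ge n^\star+(\kappa_k-o(1))\sqrt L$.

\medskip\noindent\textbf{Positivity.} Clearly $\kappa_k=0$ if $u_1=u_2$. Both maximizers are positive, and the ratio of the quadratic to the linear coefficient of the polynomial $\lambda_u$ is $u/2$. So if $u_1\ne u_2$, the centered polynomials $\lambda_{u_1}$ and $\lambda_{u_2}$ are not proportional. The first variance in the definition of $\kappa_k$ is then positive.
\end{proof}
\end{document}
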